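# Lyapunov Exponents of Polynomial Diffeomorphisms of $\mathbf C^2$: A Short Proof of the Critical Point Formula

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Our subject is the formula of Bedford and Smillie [BS5] for the Lyapunov exponents of a polynomial diffeomorphism $f$ of $\mathbf C^2$ with dynamical degree $d\ge2$. After a conjugacy [FM], $f$ is a composition of maps $(x,y)\mapsto(y,p_j(y)-\alpha_jx)$, where $\alpha_j\ne0$, each $p_j$ is monic of degree at least 2, and $d=\prod\deg p_j$. Like [BS5], we work in these coordinates. The Green functions
$$G^\pm=\lim_{n\to\infty}d^{-n}\log^+|f^{\pm n}|$$
give rise to currents $\mu^\pm=\frac1{2\pi}dd^cG^\pm$ and to an invariant probability measure $\mu=\mu^+\wedge\mu^-$. This measure is ergodic, and its exponents satisfy $\lambda^-(\mu)<0<\lambda^+(\mu)$ [BS3].

For a polynomial of degree $d$ in one variable, with Green function $G$, the exponent of harmonic measure is given by the formula of Manning [M] and Przytycki [P]:
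$$\lambda=\log d+\sum_{c\ \rm critical}G(c).\tag{0.1}$$
Bedford and Smillie found the substitute for the points $c$ in two variables: the critical points of $G^+$ along unstable manifolds, in the region $\{G^+>0\}$. Counting these points on each unstable disk and integrating against the transversal measure of $\mu^-$ produces the *critical measure* $\mu_c^-$. Stable manifolds and $G^-$ produce $\mu_c^+$ in the same way. We give a new proof of their result, with no further hypothesis on $f$.

**Theorem** (Bedford–Smillie).
$$\begin{aligned}\lambda^+(\mu)&=\log d+\int_{\{1\le G^+<d\}}G^+\mu_c^-,\\ \lambda^-(\mu)&=-\log d-\int_{\{1\le G^-<d\}}G^-\mu_c^+.\end{aligned}\tag{0.2}$$

(The integral of $\phi$ against a measure $\nu$ is written $\int\phi\,\nu$.)

The proof in [BS5] starts from Jensen's formula for the polynomials $\beta\cdot Df^k(\alpha)$, with $\alpha$ a vector and $\beta$ a covector. It then shows that the intersections of their zero sets with $\mu^-$, suitably averaged and pushed forward, converge to $\mu_c^-$. We know of no other proof. The applications to connectivity [BS6], to continuity of the exponents [D], and to multiplier rigidity [CD] all quote that one.

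The argument here does not approximate $\mu^-$ or $\mu_c^-$ by algebraic objects, and its analytic part takes place on a single disk. Let $\psi$ be any holomorphic immersion of the unit disk into $\mathbf C^2$ for which $u=G^+\circ\psi$ is nonconstant, and let $\chi\ge0$ be a test function. Integrating by parts, we show that
$$\int\chi\,\log\frac{|(f^n\circ\psi)'|}{d^n}\ \frac{\Delta u}{2\pi}=\sum_{\substack{\nabla u(c)=0\\ d^{-n}\le u(c)<1}}\chi(c)\,u(c)+o(n).\tag{0.3}$$
We then integrate over one family of unstable disks and divide by $n$. The left side yields $\lambda^+(\mu)-\log d$. The right side is spread over $n$ consecutive fundamental domains, so it becomes a Birkhoff average, and it yields the integral in (0.2).

The model for (0.3) is the identity
$$\int\log|\nabla G|\,\omega=\sum_{\nabla G(c)=0}G(c)-\log\operatorname{cap}(L)$$
for the Green function $G$ and harmonic measure $\omega$ of a smoothly bounded compact set $L\subset\mathbf C$. It is familiar from the work of Carleson [C] and of Jones and Wolff [JW] on the dimension of harmonic measure; see also [CTV]. We also use Hopf's observation [Ho] that backward averages are constant on unstable manifolds. The definition of $\mu_c^-$ and the invariance of $G^+\mu_c^-$ are due to Bedford and Smillie, but no result of [BS5] is assumed. The dynamical results we quote are the basic properties of $G^\pm$ and $\mu$, Pesin theory, and the product structure of $\mu$ from [BLS]. All of these are inputs to [BS5] as well, and none concerns critical points.

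In §1 we state this background and recall the definition of $\mu_c^-$. In §2 we prove (0.3), and in §3 we deduce the Theorem.

## §1. Unstable Boxes and the Critical Measure

This section collects the facts that we quote. It ends with a lemma that transfers null sets from $\mu$ to $\mu_c^-$. We write $\mathbf D$ for the unit disk.

The following properties can be found in [FM] and [BS1]. The functions $G^\pm$ are continuous, nonnegative and plurisubharmonic. They are pluriharmonic where they are positive, and $G^\pm\circ f=d^{\pm1}G^\pm$. The measure $\mu$ is carried by the compact invariant set $K=\{G^+=G^-=0\}$. For every large $R$, the region $\{|x|\le\max(|y|,R)\}$ is mapped into itself by $f$, and $G^+-\log^+|y|$ is bounded there. So for each bounded set $Q\subset\mathbf C^2$ there is a constant $C$ with
$$\log^+|f^n(q)|\le d^nG^+(q)+C\qquad(q\in Q,\ n\ge0).\tag{1.1}$$
The *slice* of $\mu^\pm$ on a Riemann surface $M\subset\mathbf C^2$ is the measure $\mu^\pm|_M=\frac1{2\pi}dd^c(G^\pm|_M)$. In a local coordinate on $M$, $dd^c$ is the Laplacian.

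Let $\mathcal R\subset K$ be the invariant set of regular points of Oseledets–Pesin theory; it has full $\mu$ measure (see [PS] and [BLS, §2]). For $p\in\mathcal R$, the unstable manifold $W^u(p)$ is a connected, injectively immersed Riemann surface, and its tangent line $E^u_p$ at $p$ satisfies
$$\lim_{n\to\infty}\tfrac1n\log\big|Df^n|_{E^u_p}\big|=\lambda^+(\mu).\tag{1.2}$$
We call these manifolds *leaves*. Two leaves are equal or disjoint, and $f$ permutes them.

An *unstable box* is a disjoint union $B=\bigcup_{t\in T}\Gamma_t$ of open subsets of leaves, called *plaques*, of the form
$$\Gamma_t=\psi_t(\mathbf D),\qquad\psi_t(z)=\Psi(\gamma_t(z),z).$$
Here $\Psi$ is an injective holomorphic map from a neighborhood of $\overline{\mathbf D}{}^2$ into $\mathbf C^2$, and $\gamma_t:\mathbf D\to\mathbf D$ is holomorphic with $\gamma_t(0)=t$. The index set $T\subset\mathbf D$ is a Suslin set, and measures are understood to be completed. The *transversal measure* $\tau$ of $B$ is the slice of $\mu^-$ on $\Psi(\mathbf D\times\{0\})\cong\mathbf D$, restricted to $T$. It is finite.

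From Pesin theory we need two facts.

**(A)** *If $q$ and $q'$ lie on one leaf, then the distance from $f^{-n}q$ to $f^{-n}q'$, measured inside their leaf, tends to $0$.*

**(B)** *There is a countable family of unstable boxes such that, whenever $p\in\mathcal R$ and $q\in W^u(p)$, some plaque of one of these boxes contains both $p$ and $q$.*

The family in (B) is the usual one. One groups the local unstable manifolds into countably many boxes according to position, direction and size, and takes all forward images of these boxes. The size of the local manifold at $f^{-n}p$ decays at most at an arbitrarily small exponential rate, whereas $f^{-n}q$ approaches $f^{-n}p$ at a definite exponential rate. So these two points eventually share a plaque.

From [BLS] we need two more facts. The first is [BLS, Theorem 4.5].

**(C)** *Sliding along the plaques of a box, from one transversal disk to another, preserves the slices of $\mu^-$.*

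Thus, given a measurable family of measures $m$ on the leaves, the integrals $\int_T m|_{\Gamma_t}\,\tau(t)$ agree on the overlaps of boxes and define a single measure on the union of the leaves. The second fact is that the slices of $\mu^+$ give back $\mu$ in this way.

**(D)** *For every unstable box, $\ \mu|_B=\int_T\mu^+|_{\Gamma_t}\ \tau(t)$.*

This is a restatement of the product structure of $\mu$. Indeed, let $\mu'$ be the measure defined by the right hand sides. By [BLS, §8], the closed current $\int_T[\Gamma_t]\,\tau(t)$ on $\Psi(\mathbf D^2)$ is dominated by $\mu^-$, and wedging with $\mu^+$ gives $\mu'\le\mu$. By [BLS, Theorem 4.7 and §8], $\mu$ is carried by countably many intersections of an unstable box with a stable box, and on each of these it is the product of the two transversal measures. There $\mu'=\mu$, and so $\mu'=\mu$ everywhere.

Now we recall the critical measure. On a leaf $W^u(p)$, the function $G^+$ vanishes at $p$, so it is harmonic and nonconstant on each component of $\{G^+>0\}$. Its critical points in $\{G^+>0\}$ are therefore isolated. We count each of them with its multiplicity as a zero of the holomorphic form $\partial(G^+|_{W^u(p)})$. Let $\mathcal C^u$ be the set of these points on all leaves, and let $[\operatorname{Crit}\Gamma]$ be the sum of the point masses at those lying in a plaque $\Gamma$. The measure $\mu_c^-$ of [BS5, §5] is the measure carried by $\mathcal C^u$ which is given on unstable boxes by
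$$\mu_c^-|_B=\int_T[\operatorname{Crit}\Gamma_t]\ \tau(t).\tag{1.3}$$
The image $fB$ is a box with chart $f\circ\Psi$, and its transversal measure is $\tau/d$, because $G^-\circ f=G^-/d$. The map $f$ preserves critical points and their multiplicities, and it multiplies $G^+$ by $d$. Hence
$$f_*(G^+\mu_c^-)=G^+\mu_c^-.\tag{1.4}$$

**Lemma 1.1.** *Let $N$ be a set which contains every leaf that it meets. If $\mu(N)=0$, then $\mu_c^-(N)=0$.*

**Proof.** In each box of (B), consider the plaques which lie in $N$ and on which $G^+$ is not harmonic. Each of them carries a nonzero slice of $\mu^+$, so by (D) they form a set of transversal measure zero. By (1.3) their union is null for $\mu_c^-$.

It remains to see that these plaques cover $N\cap\mathcal C^u$. Let $c\in N$ be a critical point on $W^u(p)$, and take a plaque containing $c$ and $p$, as in (B). It lies in $N$. Since $G^+\ge0$ and $G^+(p)=0<G^+(c)$, the minimum principle shows that $G^+$ is not harmonic on it. $\square$

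## §2. Green's Formula on a Disk

In this section we prove (0.3). From §1 we use only the properties of $G^+$ listed up to (1.1).

Let $\psi:\mathbf D\to\mathbf C^2$ be a holomorphic immersion such that $u=G^+\circ\psi$ is nonconstant. Put
$$\psi_n=f^n\circ\psi,\qquad a_n=\log\big(d^{-n}|\psi_n'|\big),\qquad\nu=\tfrac1{2\pi}\Delta u.$$
The functions $a_n$ are smooth and subharmonic, and $\nu$ is carried by $\{u=0\}$. On each component of $\Omega=\{u>0\}$, the function $u$ is harmonic and nonconstant. So $b=\log|\nabla u|$ is subharmonic on $\Omega$, and
$$\kappa=\tfrac1{2\pi}\Delta b$$
is the sum of the point masses at the critical points of $u$ in $\Omega$, with multiplicity.

**Proposition 2.1.** *For every test function $\chi\ge0$ on $\mathbf D$,*
$$\lim_{n\to\infty}\frac1n\left(\int\chi\,a_n\,\nu-\int_{\{d^{-n}\le u<1\}}\chi\,u\,\kappa\right)=0.$$

After shrinking the disk, we may assume that $\psi$ is an immersion on a neighborhood of $\overline{\mathbf D}$. Since $u$ is continuous and subharmonic there, $\nabla u\in L^2(\mathbf D)$. As for any Sobolev function, $\nabla u=0$ a.e. on $\{u=0\}$ [GT, Lemma 7.7]. We write $\|\cdot\|$ for the norm of $L^1(\mathbf D)$ and $C$ for constants independent of $n\ge1$. The sets
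$$\Omega_n=\{z\in\mathbf D:0<u(z)\le d^{1-n}\}$$
decrease to the empty set.

The proof requires two lemmas. The first contains all the dynamical estimates.

**Lemma 2.2.** *On $\Omega_n$ we have $|\psi_n|\le C$ and $|a_n|\le Cn$. Further,*
$$\int_{\Omega_n}\big(\Delta a_n+|\psi_n'|^2\big)\le Cd^n.$$

**Proof.** By (1.1), $\log^+|\psi_j|\le d^ju+C$ for all $j\ge0$, on a disk $\mathbf D'$ slightly larger than $\mathbf D$. This bounds $\psi_n$ on $\Omega_n$. The matrices $Df$ and $(Df)^{-1}$ have polynomial entries, so on $\mathbf D'$
$$|a_{j+1}-a_j|\le C(1+d^ju).\tag{2.1}$$
Summing gives $|a_n|\le C(n+d^nu)$, which is at most $Cn$ on $\Omega_n$.

It also follows that the subharmonic function $h_n=a_n+\log(1+|\psi_n|^2)$ satisfies $|h_n|\le Cd^n$ on $\mathbf D'$. Take a test function $\eta\ge0$ on $\mathbf D'$ which equals 1 on $\mathbf D$. Then
$$\int_{\mathbf D}\Delta h_n\le\int h_n\,\Delta\eta\le Cd^n.$$
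Since $\Delta h_n\ge\Delta a_n+4|\psi_n'|^2(1+|\psi_n|^2)^{-2}$, and $\psi_n$ is bounded on $\Omega_n$, the last assertion follows. $\square$

The second lemma is potential theory. It makes up for the lack of a lower bound on $b$ near $\{u=0\}$.

**Lemma 2.3.** *Suppose that $F_n\in L^1_{\rm loc}(\mathbf D)$ tends to $0$ a.e., and that*
$$\Delta F_n\ge\sigma_n+\operatorname{div}X_n,$$
*where the functions $\max(F_n,0)$ and $\sigma_n$ and the vector fields $X_n$ are bounded in $L^1(\mathbf D)$. Then $F_n\to0$ in $L^1_{\rm loc}(\mathbf D)$.*

**Proof.** Extend $\sigma_n$ and $X_n$ by zero, and let $k=\frac1{2\pi}\log|z|$. Both $k$ and $\nabla k$ belong to $L^{3/2}_{\rm loc}(\mathbf C)$, so the potentials $U_n=k*(\sigma_n+\operatorname{div}X_n)$ are bounded in $L^{3/2}(\mathbf D)$.

The differences $F_n-U_n$ agree a.e. with subharmonic functions $H_n$. Their positive parts are bounded in $L^1$, so the $H_n$ are locally uniformly bounded above. For such a sequence, either some subsequence tends to $-\infty$ locally uniformly, or the sequence is bounded in $L^r_{\rm loc}$ for every $r<\infty$ [Hö, Theorems 3.2.12 and 3.2.13]. In the first case a subsequence of $U_n$ would tend to $+\infty$ a.e., contradicting Fatou's lemma.

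So $F_n=H_n+U_n$ is bounded in $L^{3/2}_{\rm loc}$. It is thus uniformly integrable on compact sets, and its convergence a.e. implies convergence in $L^1_{\rm loc}$. $\square$

**Proof of Proposition 2.1.** Fix a smooth function $\theta$ on $[0,\infty)$ such that $0\le\theta(s)\le s$, with $\theta(s)=0$ for $s\le1$ and $\theta(s)=s$ for $s\ge d$. We replace $u$ by
$$w_n=d^{-n}\theta(d^nu),$$
which is smooth on $\mathbf D$ and supported in $\{u\ge d^{-n}\}\subset\Omega$. Products of $b$ or $\Delta b$ with $w_n$ or its derivatives are extended by zero outside $\Omega$.

Let us write $S_n\approx S_n'$ if $(S_n-S'_n)/n\to0$ as distributions on $\mathbf D$. We will show in three steps that
$$a_n\Delta u\ \approx\ a_n\Delta w_n\ \approx\ b\,\Delta w_n\ \approx\ w_n\Delta b.\tag{2.2}$$
The first and third steps use Green's identity in the form
$$g\,\Delta h-h\,\Delta g=\Delta(gh)-2\operatorname{div}(h\nabla g),\tag{2.3}$$
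which holds when one of $g,h$ is smooth and the other is a distribution.

*Step 1.* The function $v_n=u-w_n$ vanishes off $\Omega_n$, and $\nabla v_n=(1-\theta'(d^nu))\nabla u$ vanishes a.e. off $\Omega_n$. Also $0\le v_n\le d^{1-n}$. So Lemma 2.2 gives
$$\|v_n\Delta a_n\|\le C,\qquad\|v_na_n\|\le Cnd^{-n},\qquad\|a_n\nabla v_n\|\le Cn\int_{\Omega_n}|\nabla u|=o(n).$$
By (2.3) with $g=v_n$ and $h=a_n$, we obtain $a_n\Delta v_n\approx0$. This is the first relation in (2.2).

*Step 2.* Since $u$ is harmonic on $\Omega$,
$$\Delta w_n=d^n\theta''(d^nu)\,|\nabla u|^2.$$
Consider the points where this is nonzero. They lie in $\Omega_n$, and $\psi_n$ maps them into a fixed compact subset of $\{1\le G^+\le d\}$, on which $G^+$ has bounded gradient. As $d^nu=G^+\circ\psi_n$, the ratio
$$\rho=e^{b-a_n}=\frac{d^n|\nabla u|}{|\psi_n'|}$$
is at most $C$ at these points. There we have
$$(1+|b-a_n|)\,|\Delta w_n|\ \le\ Cd^{-n}|\psi_n'|^2\,\rho^2(1+|\log\rho|)\ \le\ Cd^{-n}|\psi_n'|^2.$$
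By Lemma 2.2, both $\|\Delta w_n\|$ and $\|(b-a_n)\Delta w_n\|$ are bounded. This proves the second relation in (2.2). Since $|a_n|\le Cn$ on $\Omega_n$, it also gives
$$\|b\,\Delta w_n\|\le Cn.\tag{2.4}$$

*Step 3.* By (2.3) with $g=w_n$ and $h=b$,
$$w_n\Delta b-b\,\Delta w_n=\Delta(w_nb)-2\operatorname{div}(b\nabla w_n).\tag{2.5}$$
The inequality $s|\log s|\le1+s^2$ gives $|b\nabla w_n|\le C(1+|\nabla u|^2)$. So $\|b\nabla w_n\|\le C$, and the last term of (2.5) is $\approx0$.

To treat $\Delta(w_nb)$, put $F_n=w_nb/n$. Since $0\le w_n\le u$, we have $F_n\to0$ a.e. and $F_n\le C|\nabla u|$. Since $w_n\Delta b\ge0$, equation (2.5) gives
$$\Delta F_n\ge-\tfrac1n\,b\,\Delta w_n+\operatorname{div}\big(\tfrac2n\,b\nabla w_n\big).$$
By (2.4), Lemma 2.3 applies, and $F_n\to0$ in $L^1_{\rm loc}$. Hence $\Delta(w_nb)\approx0$, and (2.5) gives the third relation in (2.2).

We have shown that $w_n\kappa\approx a_n\nu$. By (2.1), $|a_{n+1}-a_n|\le C$ on $\{u=0\}$, so also $w_{n+1}\kappa\approx a_n\nu$. Now
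$$w_n\le u\,\mathbf 1_{\{u\ge d^{-n}\}}\le w_{n+1},$$
and therefore
$$\int_{\{u\ge d^{-n}\}}\chi\,u\,\kappa=\int\chi\,a_n\,\nu+o(n).$$
The part of the left side coming from $\{u\ge1\}$ is a finite sum independent of $n$, and it may be dropped. $\square$

## §3. The Formula for the Exponents

We now integrate Proposition 2.1 over one unstable box. Call a Borel set $P$ a *fundamental domain* if the sets $f^nP$, $n\in\mathbf Z$, are pairwise disjoint and cover $\mathcal C^u$. An example is $P_0=\{1\le G^+<d\}$, so the following result contains the first line of (0.2).

**Theorem 3.1.** *For every fundamental domain $P$,*
$$\lambda^+(\mu)=\log d+\int_PG^+\mu_c^-.$$

**Proof.** By (1.4), the sets $P\cap f^nP_0$ and $f^{-n}P\cap P_0$ have the same mass for $G^+\mu_c^-$. Summing over $n\in\mathbf Z$, we see that it suffices to treat $P=P_0$.

By (B) there is an unstable box $B=\bigcup_{t\in T}\psi_t(\mathbf D)$ with $\mu(B)>0$. Let $u_t$, $a_{n,t}$, $\nu_t$, $\kappa_t$ be the objects of §2 for the disk $\psi_t$. By (D) there is a test function $0\le\chi\le1$ on $\mathbf D$ such that $\int\chi\,\nu_t>0$ for a set of $t$ of positive $\tau$ measure. For these $t$ the function $u_t$ is nonconstant, so Proposition 2.1 gives
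$$\frac1n\int\chi\,a_{n,t}\,\nu_t-\frac1n\int_{\{d^{-n}\le u_t<1\}}\chi\,u_t\,\kappa_t\ \longrightarrow\ 0.\tag{3.1}$$
By Egorov's theorem, the convergence is uniform on a subset of positive $\tau$ measure. We replace $T$ by this subset and $B$ by the corresponding smaller box. Define $\phi(\psi_t(z))=\chi(z)$ on $B$ and $\phi=0$ off $B$, and put
$$m=\int\phi\,\mu>0,\qquad\phi_n=\frac1n\sum_{j=1}^n\phi\circ f^{-j}.$$

We integrate (3.1) against $\tau$. At a regular point $p=\psi_t(z)$ we have
$$a_{n,t}(z)=\log\big|Df^n|_{E^u_p}\big|-n\log d+\log|\psi_t'(z)|.$$
The first term on the right is $O(n)$, uniformly in $p$, because $K$ is compact and invariant. The last term is bounded on the support of $\chi$, uniformly in $t$, by the Cauchy estimate for $\gamma_t$. So by (D), (1.2) and bounded convergence, the integral of the first term of (3.1) tends to $m\,(\lambda^+(\mu)-\log d)$.

The set $\{d^{-n}\le G^+<1\}$ is the disjoint union of $f^{-1}P_0,\dots,f^{-n}P_0$. So by (1.3) and (1.4), the integral of the second term of (3.1) is
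$$\frac1n\sum_{j=1}^n\int_{f^{-j}P_0}\phi\,G^+\mu_c^-=\int_{P_0}\phi_n\,G^+\mu_c^-.$$
We conclude that
$$\lim_{n\to\infty}\int_{P_0}\phi_n\,G^+\mu_c^-=m\,(\lambda^+(\mu)-\log d).\tag{3.2}$$

Next we claim that $\phi_n\to m$ at $\mu_c^-$ almost every point. Let $N$ be the set where this convergence fails. By Birkhoff's theorem and the ergodicity of $\mu$, we have $\mu(N)=0$. The function $\chi\circ\psi_t^{-1}$, extended by zero to the leaf containing $\Gamma_t$, is Lipschitz for the distance in that leaf, with a constant independent of $t$. On any leaf, $\phi$ is either zero or a supremum of such functions, so it is Lipschitz with the same constant. By (A), $\phi_n(q)-\phi_n(q')\to0$ whenever $q$ and $q'$ lie on one leaf. Thus $N$ contains every leaf that it meets, and Lemma 1.1 proves the claim.

Fatou's lemma, applied to (3.2), now shows that $\int_{P_0}G^+\mu_c^-$ is finite. Since $0\le\phi_n\le1$, dominated convergence then identifies the left side of (3.2) as $m\int_{P_0}G^+\mu_c^-$. Dividing by $m$ gives the formula. $\square$

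**Corollary 3.2.**
$$\lambda^-(\mu)=-\log d-\int_{\{1\le G^-<d\}}G^-\mu_c^+.$$

**Proof.** The facts quoted in §1 hold for $f^{-1}$, with the same measure $\mu$, once we exchange $x$ with $y$, $G^+$ with $G^-$, and unstable with stable manifolds. So the proof of Theorem 3.1 applies to $f^{-1}$. The positive exponent of $f^{-1}$ is $-\lambda^-(\mu)$, and its critical measure is $\mu_c^+$. $\square$

## References

[BLS] E. Bedford, M. Lyubich and J. Smillie, Polynomial diffeomorphisms of $\mathbf C^2$. IV: The measure of maximal entropy and laminar currents. Invent. Math. 112, 77–125 (1993).

[BS1] E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\mathbf C^2$: Currents, equilibrium measure and hyperbolicity. Invent. Math. 103, 69–99 (1991).

[BS3] E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\mathbf C^2$. III: Ergodicity, exponents and entropy of the equilibrium measure. Math. Ann. 294, 395–420 (1992).

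[BS5] E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\mathbf C^2$. V: Critical points and Lyapunov exponents. J. Geom. Anal. 8, 349–383 (1998); arXiv:math/9606204.

[BS6] E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\mathbf C^2$. VI: Connectivity of $J$. Ann. of Math. 148, 695–735 (1998).

[CD] S. Cantat and R. Dujardin, Multiplier rigidity for complex Hénon maps. arXiv:2603.09445 (2026).

[C] L. Carleson, On the support of harmonic measure for sets of Cantor type. Ann. Acad. Sci. Fenn. Ser. A I Math. 10, 113–123 (1985).

[CTV] J. Cufí, X. Tolsa and J. Verdera, About the Jones–Wolff theorem on the Hausdorff dimension of harmonic measure. arXiv:1809.08026 (2018).

[D] R. Dujardin, Continuity of Lyapunov exponents for polynomial automorphisms of $\mathbf C^2$. Ergodic Theory Dynam. Systems 27, 1111–1133 (2007).

[FM] S. Friedland and J. Milnor, Dynamical properties of plane polynomial automorphisms. Ergodic Theory Dynam. Systems 9, 67–99 (1989).

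[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. Springer, 1983.

[Ho] E. Hopf, Statistik der geodätischen Linien in Mannigfaltigkeiten negativer Krümmung. Ber. Verh. Sächs. Akad. Wiss. Leipzig 91, 261–304 (1939).

[Hö] L. Hörmander, *Notions of Convexity*. Birkhäuser, 1994.

[JW] P. Jones and T. Wolff, Hausdorff dimension of harmonic measures in the plane. Acta Math. 161, 131–144 (1988).

[M] A. Manning, The dimension of the maximal measure for a polynomial map. Ann. of Math. 119, 425–430 (1984).

[P] F. Przytycki, Hausdorff dimension of harmonic measure on the boundary of an attractive basin for a holomorphic map. Invent. Math. 80, 161–179 (1985).

[PS] C. Pugh and M. Shub, Ergodic attractors. Trans. Amer. Math. Soc. 312, 1–54 (1989).
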